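# A short proof of the generalized Berger–Wang formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman and Turovskii proved that the joint spectral radius of a precompact set of operators on a Banach space is the maximum of its Berger–Wang radius and its Hausdorff (or essential) radius. The known proofs use either topological radicals or a multiplicative ergodic theorem in Banach spaces. We give a short proof that uses only textbook functional analysis. The key point is that, after normalization, the vectors with bounded orbits form a closed subspace that carries the whole joint spectral radius. The argument gives a stronger statement, valid for bounded sets. We also derive the Banach-algebraic forms of the formula.

## 1. Introduction

Let $X$ be a complex Banach space with closed unit ball $B$, and let $M$ be a nonempty bounded set of operators on $X$. Write $M^n$ for the set of products of $n$ elements of $M$, with $M^0=\{I\}$. Put $M^nE=\{Tx:T\in M^n,\ x\in E\}$. The norm $\|E\|$ of a set of vectors or operators is the supremum of the norms of its elements.

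For a bounded set $E\subset X$, let $\chi(E)$ be the infimum of the $\varepsilon>0$ such that finitely many balls of radius $\varepsilon$ cover $E$. Thus $\chi(E)=0$ exactly when $E$ is relatively compact. For an operator $T$, let $\rho(T)$ be its spectral radius and $\|T\|_e$ its distance from the compact operators. Define

$$
\rho(M)=\lim_{n\to\infty}\|M^n\|^{1/n}=\inf_{n\ge1}\|M^n\|^{1/n},
\qquad
r(M)=\limsup_{n\to\infty}\,\sup_{T\in M^n}\rho(T)^{1/n},
$$

$$
\rho_\chi(M)=\limsup_{n\to\infty}\,\sup_{T\in M^n}\chi(TB)^{1/n},
\qquad
\rho_e(M)=\limsup_{n\to\infty}\,\sup_{T\in M^n}\|T\|_e^{1/n}.
$$

Clearly $\rho_\chi(M)\le\rho_e(M)\le\rho(M)$. Gelfand's formula gives $\rho(T)\le\rho(M)^n$ for $T\in M^n$, so $r(M)\le\rho(M)$.

**Theorem 1 (Shulman–Turovskii [ST08, ST12]).** *If $M$ is precompact in the operator norm, then*

$$
\rho(M)=\max\{r(M),\rho_\chi(M)\}=\max\{r(M),\rho_e(M)\}.
$$

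### Earlier results

Berger and Wang [BW] proved $\rho(M)=r(M)$ for bounded sets of matrices, and Elsner [E] gave a simpler proof. Shulman and Turovskii extended this equality to precompact sets of compact operators [ST00]. They then proved Theorem 1 for weakly compact operators, and in particular on reflexive spaces [ST02].

I know of two proofs of Theorem 1 in full generality; see [KST] for the history.

* The proof of Shulman and Turovskii [ST08, ST12] passes to multiplication operators on a Banach algebra. It uses the Jacobson, compactly quasinilpotent and hypocompact radicals. It also relies on Turovskii's theorem on Volterra semigroups [Tu] and on several results of [ST00], including the case where $M$ generates a bounded semigroup.
* The proof of Morris [Mo] reduces to injective operators and chooses a maximizing invariant measure by subadditive ergodic theory. It then applies Thieullen's multiplicative ergodic theorem for Banach spaces [Th], followed by a recurrence and invariant cone argument. It also shows $\rho_\chi(M)=\rho_e(M)$, a separate fact that we neither use nor reprove.

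### What is new

We give a direct proof of the following statement, from which Theorem 1 follows in a few lines.

**Theorem 2.** *Let $M$ be a bounded set of operators with $\rho(M)=1$ and $\inf_{m\ge1}\chi(M^mB)=0$. Then*

$$
\limsup_{n\to\infty}\ \sup_{T\in M^n}\rho(T)=1 .
$$

Theorem 2 does not require precompactness, and its conclusion is sharper than $r(M)=1$ because no $n$-th root is taken. For matrices this sharper conclusion is known; see [Br, Theorem 2] and [CGP].

The main difficulty is that the semigroup generated by $M$ may be unbounded. Steps 1 and 2 below, which are the new part of the argument, remove this difficulty by a single restriction to an invariant subspace. No quotient spaces, chains of subspaces or case distinctions are needed.

Apart from elementary compactness arguments, the proof uses only three facts: Gelfand's formula, the maximum principle for the resolvent, and the countability of the set of eigenvalues of a compact operator. It does not use the Berger–Wang theorem for matrices.

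Several ingredients have precedents. The subspace of vectors with bounded orbits is familiar from the matrix theory (see [J]). The choice of lengths in Step 2 is a two-sided variant of the "leading products" of [Tu, ST00], in the spirit of Pólya peaks. Step 3 adapts Elsner's pigeonhole argument [E]; see also [Br]. Step 4 is an argument from collectively compact spectral approximation [A]. All four steps are proved in full.

## 2. Proof of Theorem 2

Put $a_n=\|M^n\|$. Since $\rho(M)=1$, we have $a_n\ge1$ and $a_n^{1/n}\to1$. We will use the following observation.

> **(C)** Let $c>0$. If a sequence $(x_k)$ lies eventually in $cM^mB$ for each fixed $m$, then it is relatively compact.

Indeed, finitely many terms do not affect $\chi$, so $\chi(\{x_k\})\le c\,\chi(M^mB)$ for every $m$.

Consider the $M$-invariant linear subspace

$$
Y=\{x\in X:\ \sup_{n\ge 0}\|M^nx\|<\infty\},
$$

and put $B_Y=B\cap Y$ and $b_n=\|M^nB_Y\|$.

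### Step 1. The number $C=\sup_{n\ge0} b_n$ is finite, and $Y$ is closed.

Choose $m\ge1$ with $\chi(M^mB)<1/4$. Cover $M^mB_Y$ by finitely many balls of radius $1/4$, and pick a point of $M^mB_Y$ in each ball that meets it. These points form a finite set $F\subset Y$ with

$$
M^mB_Y\subset F+\tfrac12B_Y .
$$

By the definition of $Y$, the number $D=\sup_n\|M^nF\|$ is finite. Applying $M^n$ to the inclusion gives

$$
b_{n+m}\le D+\tfrac12 b_n\qquad(n\ge0).
$$

By induction, $b_n\le\max\{2D,b_0,\dots,b_{m-1}\}$ for all $n$. So $C<\infty$, and

$$
\|M^ny\|\le C\|y\|\qquad(y\in Y,\ n\ge0).\tag{1}
$$

This inequality extends by continuity to the closure of $Y$. Hence $Y$ is closed.

### Step 2. We have $b_m\ge1$ for every $m$.

For each $k\ge1$, the sequence $n\,a_n\,e^{-n/k}$ tends to $0$ as $n\to\infty$, so it attains its maximum at some $n=n_k$. Comparison with $n=k$ gives $n_ka_{n_k}\ge k/e$, so $n_k\to\infty$. For each fixed $j\in\mathbb Z$, comparison with $n=n_k+j$ gives

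$$
\limsup_{k\to\infty}\frac{a_{n_k+j}}{a_{n_k}}
\le\lim_{k\to\infty}\frac{n_k}{n_k+j}\,e^{j/k}=1.\tag{2}
$$

Fix $m$. By the definition of $a_{n_k}$, for all large $k$ we can choose

$$
y_k\in a_{n_k}^{-1}M^{n_k-m}B
\qquad\text{with}\qquad
\|M^my_k\|\ge1-1/k .
$$

For each fixed $\ell$ and all large $k$, inequality (2) gives

$$
y_k\in \frac{a_{n_k-m-\ell}}{a_{n_k}}\,M^\ell B\subset 2M^\ell B .
$$

By (C), a subsequence of $(y_k)$ converges to some $y\in X$. Each map $x\mapsto\|M^jx\|$ is a continuous seminorm. Hence $\|M^my\|\ge1$, and by (2) again,

$$
\|M^jy\|\le\limsup_{k\to\infty}\frac{a_{n_k-m+j}}{a_{n_k}}\le1\qquad(j\ge0).
$$

Thus $y\in B_Y$, and $b_m\ge1$.

### Step 3. For every $k\ge1$ there are a product $T_k$ of at least $k$ elements of $M$ and a unit vector $u_k\in Y$ with $\|T_ku_k-u_k\|\le 2C/k$.

Choose $m$ such that $CM^mB$ is covered by finitely many sets of diameter at most $1/k$. Let $N$ be the number of these sets, and put $n=m+Nk$. By Step 2 there are vectors $x_0,\dots,x_n$ with

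$$
x_0\in B_Y,\qquad x_{i+1}\in Mx_i,\qquad \|x_n\|\ge\tfrac12 .
$$

By (1), we have $1/(2C)\le\|x_i\|\le C$ for all $i$. In particular, $x_i\in M^mx_{i-m}\subset CM^mB$ for $i\ge m$.

Therefore two of the $N+1$ points $x_m,x_{m+k},\dots,x_{m+Nk}$ are within $1/k$ of each other. Call them $x_i$ and $x_j$, with $i<j$. Write $x_j=T_kx_i$ with $T_k\in M^{j-i}$, and take $u_k=x_i/\|x_i\|$.

### Step 4. Conclusion.

Suppose the theorem fails. Every product has spectral radius at most $1$, so there is then $q<1$ with $\rho(T_k)\le q$ for all large $k$. Consider only these $k$, and regard $T_k$ as an operator on the Banach space $Y$. By Gelfand's formula, restriction does not increase the spectral radius. By (1),

$$
\|T_k\|\le C,\qquad\text{and}\qquad T_kB_Y\subset CM^mB\quad\text{for }k\ge m.\tag{3}
$$

Fix a free ultrafilter $\mathcal U$ on the set of indices $k$. By (3) and (C), the sequence $(T_kv_k)$ converges in $Y$ along $\mathcal U$ whenever all $v_k\in B_Y$. In particular,

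$$
Ty=\lim_{\mathcal U}T_ky
$$

defines a bounded operator on $Y$. It is compact, since $TB_Y\subset\overline{CM^mB}$ for every $m$. So we can choose $s\in(q,1)$ such that $T$ has no eigenvalue of modulus $s$.

The resolvent $(z-T_k)^{-1}$ is holomorphic for $|z|>q$ and vanishes at infinity. By the maximum principle on $|z|\ge s$ and by Step 3, there is $z_k$ with $|z_k|=s$ and

$$
\|(z_k-T_k)^{-1}\|\ge\|(1-T_k)^{-1}\|\ge \frac{k}{2C}.
$$

Hence there are unit vectors $v_k\in Y$ with $z_kv_k-T_kv_k\to0$.

Along $\mathcal U$, the numbers $z_k$ converge to some $z$ with $|z|=s$, and the vectors $T_kv_k$ converge. So $v_k$ converges along $\mathcal U$ to a unit vector $v$. Since $\|T_kv-T_kv_k\|\le C\|v-v_k\|$, we obtain

$$
Tv=\lim_{\mathcal U}T_kv_k=zv .
$$

This contradicts the choice of $s$. ∎

## 3. Proof of Theorem 1

For a bounded set $M$, put $\kappa(M)=\liminf_{n\to\infty}\chi(M^nB)^{1/n}$.

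**Corollary 3.** *For every nonempty bounded set $M$ of operators, $\rho(M)=\max\{r(M),\kappa(M)\}$.*

*Proof.* Both $r(M)$ and $\kappa(M)$ are at most $\rho(M)$. If $\kappa(M)<\rho(M)$, rescale $M$ so that $\rho(M)=1$. Then $\inf_n\chi(M^nB)=0$, and Theorem 2 gives $r(M)=1$. ∎

*Proof of Theorem 1.* Each $M^n$ is precompact, so for every $\varepsilon>0$ it contains a finite $\varepsilon$-net $G$. From $M^nB\subset GB+\varepsilon B$ we get

$$
\chi(M^nB)\le\sup_{T\in M^n}\chi(TB)+\varepsilon .
$$

Letting $\varepsilon\to0$ and taking $n$-th roots gives $\kappa(M)\le\rho_\chi(M)\le\rho_e(M)\le\rho(M)$. Now apply Corollary 3. ∎

**Remark.** Corollary 3 also gives $\rho(M)=r(M)$ whenever $M$ is collectively compact, that is, $\chi(MB)=0$. Indeed, $M^nB\subset\|M^{n-1}\|\,MB$, so $\kappa(M)=0$. This equality was proved in [AM] for collectively compact sets that leave a complete chain of subspaces invariant, and was announced in general in [Mi].

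## 4. The Banach-algebraic formulas

The proof of Theorem 1 is complete. The paper [ST08] also contains two formulas for Banach algebras (its Theorems 4.5 and 4.11), and we now deduce both from Theorem 1. The computations with multiplication operators come from [ST08] and are repeated here in full. No theory of radicals is needed.

Let $A$ be a complex Banach algebra and $M\subset A$ a nonempty precompact set. Define $\rho(M)$ and $r(M)$ as before. For $a,b\in A$, let $W_{a,b}$ be the operator $x\mapsto axb$ on $A$, and put $W_M=\{W_{a,b}:a,b\in M\}$.

**Corollary 4 (the mixed formula).** $\rho(M)=\max\{r(M),\ \rho_\chi(W_M)^{1/2}\}$.

*Proof.* The set $W_M$ is precompact, and $(W_M)^n=W_{M^n}$. The inequalities

$$
\|W_{M^n}\|\le\|M^n\|^2,\qquad \|M^{2n+1}\|\le\|W_{M^n}\|\,\|M\|
$$

give $\rho(W_M)=\rho(M)^2$. Gelfand's formula gives $\rho(W_{a,b})\le\rho(a)\rho(b)$, so $r(W_M)\le r(M)^2\le\rho(M)^2$. Apply Theorem 1 to $W_M$. ∎

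Below, "ideal" means closed two-sided ideal, and $a/I$ and $M/I$ denote images in $A/I$. An element $c$ of a Banach algebra is *compact* if $x\mapsto cxc$ is a compact operator on that algebra. A Banach algebra is *hypocompact* if each of its nonzero quotients by an ideal has a nonzero compact element.

**Corollary 5.** *If an ideal $J$ of $A$ is hypocompact as a Banach algebra, then*

$$
\rho(M)=\max\{r(M),\rho(M/J)\}.
$$

In particular, this applies to the largest hypocompact ideal $\mathcal R_{\mathrm{hc}}(A)$ considered in [ST08].

*Proof.* The inequality $\ge$ is clear. For the converse we may assume $r(M)<\rho(M)=1$, and we must show that $\rho(M/J)=1$.

Consider the ideals $I$ of $A$ with $I\subset J$ and $\rho(M/I)=1$. The last condition means that $\|M^n/I\|\ge1$ for all $n\ge1$. The zero ideal belongs to this family. Let $(I_\alpha)$ be a chain in it. For each $n$, the sets

$$
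\{a\in\overline{M^n}:\ \operatorname{dist}(a,I_\alpha)\ge1\}
$$

are nonempty, compact and nested, so they have a common point. Hence $\overline{\bigcup_\alpha I_\alpha}$ belongs to the family too. By Zorn's lemma the family has a maximal element $I$.

If $I=J$, we are done. Otherwise replace $A,J,M$ by $A/I,J/I,M/I$. Then:

* $r(M)<\rho(M)=1$ still holds;
* the algebra $J$ has a nonzero compact element $c$;
* $\rho(M/H)<1$ for every nonzero ideal $H$ of $A$ contained in $J$.

We first find a nonzero $d\in J$ that is compact in $A$. If $cJ=0$, take $d=c$, since then $dxd=c(xc)=0$ for all $x\in A$. Otherwise take $d=cj\ne0$ with $j\in J$. The map $x\mapsto dxd=\bigl(c(jx)c\bigr)j$ is then compact on $A$.

Let $H\subset J$ be the ideal of $A$ generated by $d$. Then $W_{u,v}$ is compact for all $u,v\in H$. Indeed, if $u=fdg$ and $v=f'dg'$ with $f,g,f',g'$ in the unitization of $A$, then $uxv=f\,\bigl(d(gxf')d\bigr)\,g'$ is a compact linear function of $x$. The general case follows by bilinearity and continuity.

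For $a,b\in M^n$ and $u,v\in H$ we have

$$
W_{a,b}-W_{u,v}=W_{a-u,\,b}+W_{u,\,b-v}.
$$

Let $\|a-u\|\to\|a/H\|$ and $\|b-v\|\to\|b/H\|$, and use $\|u\|\le\|a\|+\|a-u\|$. This gives

$$
\|W_{a,b}\|_e\le\|a/H\|\,\|b\|+2\|a\|\,\|b/H\|\le3\,\|M^n\|\,\|M^n/H\| .
$$

Hence $\rho_\chi(W_M)\le\rho_e(W_M)\le\rho(M)\rho(M/H)<1$. Since also $r(M)<1=\rho(M)$, this contradicts Corollary 4. ∎
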